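\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On rigid plane models of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every curve over a number field $K$ has an irreducible plane model whose degree and singularity types determine it up to a projective transformation and the choice of an embedding $K\hookrightarrow\C$. Thus the curves having rigid plane models are exactly the curves defined over $\overline\Q$. We also answer two questions of Kulikov and Shustin on irreducible rigid families.
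\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We first fix the terminology concerning equisingular families of complex plane curves.

Two reduced germs of plane curves have the same {\it singularity type} if they are topologically equivalent as embedded germs. A branch of a germ passes through a sequence of infinitely near points, the first of which is its centre. The multiplicities of its strict transforms at these points form its {\it multiplicity sequence}.

\begin{prop}\label{Zar} {\rm (\cite{Z}, \cite{BK})}
Two germs have the same singularity type if and only if there is a bijection between their branches which preserves the multiplicity sequences and, for each pair of branches, the number of common infinitely near points. The multiplicity sequence of a branch with primitive parametrization $(t^e,\sum_{j>e}a_jt^j)$, $e\geq 2$, determines its first characteristic exponent $\min\{j\mid a_j\neq 0,\ e\nmid j\}$.
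\end{prop}

In particular, automorphisms of the field $\C$ do not change singularity types.

For a reduced curve $C\subset\PP^2$, let $V(C)$ be the set of reduced plane curves whose irreducible components and singular points can be matched with those of $C$ so that the degrees and genera of the components, the singularity types, and the incidences between components and singular points are preserved. If $C$ is irreducible, then $V(C)$ is the set of {\it all} irreducible curves with the same degree and the same collection of singularity types as $C$.

\begin{df} {\rm (\cite{KS})}
The family $V(C)$ and the curve $C$ are called $k$-rigid if $V(C)$ consists of $k$ orbits of $\PGL(3,\C)$. They are called rigid if they are $k$-rigid for some finite $k$, and strictly rigid if $k=1$.
\end{df}

This is a global condition. It concerns all components of $V(C)$, and not only the deformations of $C$.

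Flenner and Zaidenberg \cite{FZ} found a series of rigid rational cuspidal curves. Maximizing sextics are rigid, and among them there are non-equivalent Galois conjugate curves with the same singularities (see \cite{D2}, \cite{O}). Kulikov and Shustin \cite{KS}, motivated in part by Belyi's theorem \cite{Be1}, constructed a strictly rigid irreducible curve of each genus $g\geq 1$; its normalization is a special double cover of the line. For each $k$ they also gave a $k$-rigid family with $k$ components, allowing reducible curves. Paranjape \cite{P} showed that any plane curve over $\overline\Q$ is contained in a geometrically rigid divisor; there the rigidity comes from the added components.

By a {\it plane model} of a smooth projective curve $X$ we mean an irreducible plane curve birational to $X$. The results above leave open the problem of describing the curves which have rigid plane models. Our main result, proved in Section 3, solves this problem and describes the whole family $V(C)$ for the model obtained. For an embedding $\sigma:K\to\C$, we denote base change along $\sigma$ by the superscript $\sigma$.

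\begin{thm}\label{main}
Let $X$ be a smooth projective geometrically irreducible curve over a number field $K\subset\C$. There is a plane curve $C$, defined over $K$ and $K$-birational to $X$, such that
$$V(C)=\bigsqcup_{\sigma:K\to\C}\PGL(3,\C)\cdot C^{\sigma}.$$
In particular, $C$ is $[K:\Q]$-rigid. Moreover, $C$ has three singular points such that any irreducible plane curve of the same degree and geometric genus, having three points of the same singularity types, belongs to $V(C)$.
\end{thm}

\begin{cor}\label{cor}
Let $X$ be a smooth connected complex projective curve.
\begin{itemize}
\item[$(i)$] $X$ has a rigid plane model if and only if it is defined over $\overline\Q$.
\item[$(ii)$] If $X$ is defined over $\Q$, then it has a $k$-rigid plane model for every $k\geq 1$. In particular, it has a strictly rigid one.
\item[$(iii)$] If $X$ is defined over $\overline\Q$, then there are a degree and a collection of singularity types which are realized by plane models of the Galois conjugates of $X$ and of no other complex curve.
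\end{itemize}
\end{cor}

The orbits in Theorem \ref{main} are the components of $V(C)$. It can also happen that one orbit of a rigid family lies in the closure of another, and \cite{KS} contains examples of $2$-rigid families which are irreducible as varieties. In \cite[Question 1]{KS} it is asked whether there are irreducible $k$-rigid families with $k>2$, and whether there are irreducible $2$-rigid families of irreducible curves of positive genus. In Section 4 an elementary argument shows that both answers are negative.

\begin{thm}\label{main2}
If a $k$-rigid family $V(C)$ of reduced plane curves is irreducible, then $k\leq 2$. If, in addition, $C$ has a component of positive genus, then $k=1$.
\end{thm}

The model in Theorem \ref{main} is built from a Belyi function $x$ on $X$ and a function $y$ whose zeros and poles lie in $x^{-1}\{0,1,\infty\}$. In Section 1 we show that three singular points can record the divisors of $x$, $x-1$ and $y$, together with a condition on a jet of $y$. The ramification of $x$ leaves finitely many possibilities for the curve. Because of this finiteness, one sufficiently general $y$ imposes the same restrictions as a whole group of functions. By means of the results of Section 2, we deduce that only the conjugates of $X$ satisfy these restrictions.

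We use both of Belyi's constructions \cite{Be1}, \cite{Be2}, and Mochizuki's way of keeping a given point away from the branch locus \cite{Mo}. Rigid plane curves were related to Belyi functions through ruled surfaces by Degtyarev \cite{D1}, and Cremona transformations are used in \cite{KS} to pass between reducible and irreducible rigid curves. Proposition \ref{force} below is close in spirit to the reconstruction of a curve from the relations among its points in its Jacobian \cite{BKT}, \cite{Zi}, but does not depend on those results.

\section{Plane models of pairs of functions}

Let $x$ be a non-constant rational function on a smooth connected complex projective curve $Y$. Put $S_j=x^{-1}(j)$ and $S=S_0\cup S_1\cup S_\infty$, and let $e_p$ be the ramification index of $x$ at $p$.

\begin{df}
A pair $(x,y)$ of generators of the field $\C(Y)$ is admissible if
$$\dv y=\sum_{p\in S_0\cup S_1}n_pp-\sum_{p\in S_\infty}n_pp,\qquad n_p>e_p\ \text{ for all } p\in S.$$
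\end{df}

For such a pair put $n=\deg y$. The image $\Gamma$ of $Y\setminus S$ under $(x,y)$ is a closed curve in $\PP^1\times\C^*$, and for every point $R\in\Gamma$ we have
\begin{equation}\label{mult}
\mult_R\Gamma\leq\deg x<n/2.
\end{equation}
We call the curves $y=\text{const}$ {\it horizontals}. A singular point $R$ of $\Gamma$ is called {\it good} if, after blowing up $R$, the strict transform of $\Gamma$ has no singular points on the strict transform of the horizontal through $R$. A horizontal contains at most one good point.

Let $\mathcal R$ be a set of $r\geq 2$ good points $R_i=(x_i,y_i)$. Put $\Delta(y)=\prod_{i=1}^r(y-y_i)$, let $H$ be the polynomial of degree less than $r$ with $H(y_i)=x_iy_i^{r-1}$ for all $i$, and put
\begin{equation}\label{v}
v=\frac{xy^{r-1}-H(y)}{\Delta(y)}.
\end{equation}
The image $C=C(x,y,\mathcal R)$ of the map $(1:y:v)$ is a plane model of $Y$. If $y$ is multiplied by a constant and $\mathcal R$ is moved accordingly, then $C$ changes by a projective transformation. Put
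$$Q=(0:0:1),\qquad P=(0:1:0),\qquad O=(1:0:-H(0)/\Delta(0)).$$

\begin{claim}\label{model}
The curve $C$ has the following properties.
\begin{itemize}
\item[$(i)$] Its branches at $P$ correspond to the points $p\in S_\infty$. They have the common tangent $v=0$, and their multiplicity sequences begin with $n_p,\,n_p-e_p$.
\item[$(ii)$] Its branches at $O$ correspond to the points $p\in S_0\cup S_1$. They have $r-1$ infinitely near points in common, and the branch $p$ has multiplicity $n_p$ at each of them. After these points are blown up, the branches are given in a chart by $(y,x)$. Thus they split into two groups, $S_0$ and $S_1$, and the next multiplicity of the branch $p$ is $e_p$.
\item[$(iii)$] Its tangents at $Q$ are the $r$ lines $y=y_i$. The first two multiplicities of each branch at $Q$ are equal.
\item[$(iv)$] We have $\mult_OC=\mult_PC=n$ and $\mult_QC=\deg C-n>n$. All other points have multiplicity less than $n$.
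\end{itemize}
\end{claim}

\begin{proof}
For $p\in S_\infty$, formula (\ref{v}) gives $\ord_pv=n_p-e_p$. The functions $(1/y,v/y)$ are local coordinates at $P$, and $(1/y,v)$ is a chart of the blowup. This proves $(i)$. At $O$ we can take $y$ and $v\Delta(y)+H(y)=xy^{r-1}$ as local coordinates, and this proves $(ii)$.

The surface $\PP^1\times\C^*$ with coordinates $(v,y)$ is an open subset of the blowup of $\PP^2$ at $Q$, the exceptional curve being $v=\infty$. The map $(x,y)\mapsto(v,y)$ is a product of elementary transformations: it blows up each $R_i$ and contracts the strict transform of the horizontal $y=y_i$ to the point $Q_i=(\infty,y_i)$. Hence the strict transform of $C$ has multiplicity
\begin{equation}\label{elm}
n-\mult_{R_i}\Gamma
\end{equation}
at $Q_i$. The branches at $Q$ are the poles of $v$. At such a pole $p$ the function $v\Delta(y)$ is regular, so $y(p)=y_i$ for some $i$ and
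\begin{equation}\label{two}
\ord_p(1/v)\leq\ord_p(y-y_i).
\end{equation}
Inequality (\ref{two}) says precisely that the first two multiplicities of the branch are equal. By (\ref{mult}) the numbers (\ref{elm}) exceed $n/2$. This gives $(iii)$ and the inequality $\mult_QC>n$. The projection from $Q$ is $y$, so $\deg C=n+\mult_QC$. The points of $C$ other than $O,P,Q$ are points of $\Gamma$ or points infinitely near to some $R_i$, so the last assertion follows from (\ref{mult}).
\end{proof}

\begin{prop}\label{record}
Let $C'$ be an irreducible plane curve of the same degree as $C=C(x,y,\mathcal R)$, having points $O',P',Q'$ of the same singularity types as $O,P,Q$. Then $C'$ is projectively equivalent to $C(x',y',\mathcal R')$, where $(x',y')$ is an admissible pair on the normalization of $C'$ and $\mathcal R'$ is a set of $r$ good points. Moreover, there is a bijection $p\mapsto p'$ from $S$ to $x'^{-1}\{0,1,\infty\}$ such that
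\begin{itemize}
\item[$(i)$] $x'(p')=x(p)$, $e_{p'}=e_p$ and $n_{p'}=n_p$;
\item[$(ii)$] for $p\in S_1$, the branch $(x-1,y)$ at $p$ and the branch $(x'-1,y')$ at $p'$ have the same multiplicity sequence.
\end{itemize}
\end{prop}

\begin{proof}
Let $p\mapsto p'$ be the bijections of branches given by Proposition \ref{Zar}. By Claim \ref{model}$(iv)$ and B\'ezout's theorem, each of the lines $Q'O'$ and $Q'P'$ meets $C'$ only at the two points defining it and is tangent to no branch there. So we can choose coordinates $(1:y':v')$ in which $Q'O'$ is the line $y'=0$, $Q'P'$ is the line at infinity, and the common tangent at $P'$ is $v'=0$.

The zeros of $y'$ are then the branches at $O'$, its poles are the branches at $P'$, and their orders are the $n_p$. For $p\in S_\infty$, the second multiplicity of $p'$ shows that $\ord_{p'}v'=n_p-e_p$. Hence $v'$ has poles only on the branches at $Q'$. There are $r$ tangents $y'=y'_i\in\C^*$ at $Q'$; put $\Delta'(y')=\prod(y'-y_i')$. By Claim \ref{model}$(iii)$, inequality (\ref{two}) holds on $C'$ too. Therefore $\xi_0=v'\Delta'(y')$ is regular outside the branches at $P'$.

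The pair $(y',\xi_0)$ is a chart near $O'$. We construct $\xi_1,\dots,\xi_{r-1}$ inductively. Suppose that $j\leq r-2$ and that, after $j$ blowups, the branches through $O'$ lie in a chart $(y',\xi_j)$. By Claim \ref{model}$(ii)$ they pass through one point $(0,\alpha_j)$, with multiplicities $n_p=\ord_{p'}y'$. Hence $\xi_{j+1}=(\xi_j-\alpha_j)/y'$ is regular on them, and they lie in the chart $(y',\xi_{j+1})$ of the next blowup. We arrive at
$$\xi_{r-1}=\frac{v'\Delta'(y')-h(y')}{y'^{\,r-1}},\qquad h\in\C[y'],\quad \deg h\leq r-2.$$
By Claim \ref{model}$(ii)$ again, $\xi_{r-1}$ takes one value $\lambda_0$ at all $p'$ with $p\in S_0$ and another value $\lambda_1$ at all $p'$ with $p\in S_1$. Since $e_p<n_p$, its ramification index at $p'$ is $e_p$. Its poles are the points $p'$ with $p\in S_\infty$, and their orders are $e_p$. Put $x'=(\xi_{r-1}-\lambda_0)/(\lambda_1-\lambda_0)$. Then $\deg x'=\deg x$, so we have found all points of $x'^{-1}\{0,1,\infty\}$. This proves $(i)$. The branches in $(ii)$ are obtained by $r-1$ blowups from branches with equal multiplicity sequences, so $(ii)$ holds too.

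After rescaling $v'$ we have $v'=(x'y'^{\,r-1}-H'(y'))/\Delta'(y')$ for a polynomial $H'$ of degree less than $r$. In particular, the pair $(x',y')$ is admissible; let $\Gamma'$ be its curve. Put $R'_i=(H'(y'_i)/y_i'^{\,r-1},\,y'_i)$. As in the proof of Claim \ref{model}, the blowup at $R'_i$ coincides with the blowup at the corresponding point $Q'_i$, and the strict transform of the horizontal is the exceptional curve of $Q_i'$. The singularity type at $Q'$ determines the multiplicities at $Q_i'$ and at the points of this exceptional curve. Hence $R'_i$ is a singular point of $\Gamma'$, by (\ref{elm}), and it is good.
\end{proof}

\begin{claim}\label{equiv}
Let $(x,y)$ and $(x',y')$ be admissible pairs on $Y$ and $Y'$ with the same numbers $e_p$ and $n_p$ over each of the points $0,1,\infty$, and suppose that
\begin{equation}\label{asym}
\sum_{p\in S_0}n_p\neq\sum_{p\in S_1}n_p .
\end{equation}
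If $|\mathcal R|=|\mathcal R'|$, then a projective equivalence $C(x,y,\mathcal R)\to C(x',y',\mathcal R')$ induces an isomorphism $\psi:Y\to Y'$ such that $\psi^*x'=x$ and $\psi^*y'/y$ is constant.
\end{claim}

\begin{proof}
By Claim \ref{model}, the points $O$ and $P$ have different types, and the equivalence sends $O,P,Q$ to the corresponding points. It therefore preserves the coordinate triangle, so it multiplies $y$ and $v$ by constants. It also matches the tangents at $Q$. By (\ref{v}), $\psi^*x'$ is the sum of a constant multiple of $x$ and a polynomial in $1/y$. This polynomial is constant, because $\psi^*x'$ is regular at the zeros of $y$. By (\ref{asym}), $\psi$ does not interchange the two groups of branches at $O$. Hence $\psi^*x'=x$.
\end{proof}

\section{Correspondences and traces}

Let $Y$ be a smooth connected complex projective curve of genus $g$. For a divisor $D$, let $\mathcal L(D)$ be the space of functions $h$ with $\dv h+D\geq 0$. If $D=\sum m_pp$ and $h$ is regular on $D$, put $\Tr_Dh=\sum m_ph(p)$.

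By a {\it correspondence of type} $(\ell,\delta)$ we mean an effective divisor $Z\subset\PP^1\times Y$ which is finite of degree $\ell$ over $\PP^1$ and finite of degree $\delta$ over $Y$. Its fibre $Z_\alpha$ over $\alpha\in\PP^1$ is a divisor of degree $\ell$ on $Y$. Near a point $p\in Y$, the divisor $Z$ is given by $\delta$ non-constant Puiseux series $w_1,\dots,w_\delta$, repeated according to multiplicity. If $\zeta$ is a local coordinate at $\alpha$, then
\begin{equation}\label{loc}
\sum_{w_i(p)=\alpha}\ord_p\zeta(w_i)=\mult_pZ_\alpha\leq\ell .
\end{equation}
If $\delta=1$, then $Z$ is the graph of a function of degree $\ell$ on $Y$.

\begin{claim}\label{interp}
Let $c\in Y$ and $M\geq(4g+1)\ell$. Let $\mathfrak d$ be an effective divisor of degree $s\geq 1$ on $\PP^1$, and let $A\subset\PP^1\setminus\supp\mathfrak d$ be a finite set with $|A|>s\,\ell!\,M^\ell$. Let $D_a$, $a\in A$, be pairwise disjoint effective divisors of degree $\ell$ on $Y\setminus\{c\}$. Suppose that for each $h\in\mathcal L(Mc)$ the function $a\mapsto\Tr_{D_a}h$ is the restriction to $A$ of an element of $\mathcal L(\mathfrak d)$. Then there is a correspondence $Z$ of type $(\ell,\delta)$ with $\delta\leq\ell s$, such that $Z_a=D_a$ for $a\in A$ and $c\notin Z_\alpha$ for $\alpha\notin\supp\mathfrak d$.
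\end{claim}

\begin{proof}
Every integer greater than $2g$ is the order of the pole of a function regular outside $c$. Hence the algebra $\C[Y\setminus\{c\}]$ is generated by $\mathcal L((4g+1)c)$. Symmetric functions of $\ell$ vectors are generated by the power sums of degree at most $\ell$ (see \cite[Ch.~II]{W}). Therefore the traces of the elements of $\mathcal L(Mc)$ embed $\Sym^\ell(Y\setminus\{c\})$ as a closed subvariety $V$ of an affine space. On $Y^\ell$ these traces are sections of the very ample bundle $\mathcal O(Mc)^{\boxtimes\ell}$. So $\deg V\leq\ell!\,M^\ell$, and $V$ is the common zero set of polynomials of degree at most $\ell!\,M^\ell$.

By assumption, there is a map $\Phi$ from $\PP^1\setminus\supp\mathfrak d$ to this affine space, with coordinates in $\mathcal L(\mathfrak d)$, which sends $a\in A$ to $D_a$. The pullback of each of the above polynomials vanishes on $A$ and has fewer than $|A|$ poles, so it is zero. Hence $\Phi$ maps into $V$ and extends to a morphism $\PP^1\to\Sym^\ell Y$. Let $Z$ be the pullback of the universal divisor. It has no component $\PP^1\times\{p\}$, since the $D_a$ are disjoint.

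To bound $\delta$, take a non-constant $h\in\mathcal L((g+1)c)$ and a general point $p\in Y$. By Newton's identities, the product of the values of $h-h(p)$ on $Z_\alpha$ is a polynomial of degree at most $\ell$ in the coordinates of $\Phi(\alpha)$. It is a non-zero element of $\mathcal L(\ell\mathfrak d)$ whose divisor of zeros contains the fibre of $Z$ over $p$. Hence $\delta\leq\ell s$.
\end{proof}

The next statement will be used to prove that $\delta=1$.

\begin{claim}\label{generic}
Fix $g$, $\ell$, $\delta_0$ and a finite set $B_1\subset\C$. For every sufficiently large $N$ there is a non-empty Zariski open set $\mathcal U\subset\C^N$ such that, for $(b_1,\dots,b_N)\in\mathcal U$, the set $B=B_1\sqcup\{b_1,\dots,b_N\}$ and the polynomial $\Pi(w)=\prod_{b\in B}(w-b)$ have the following property.

Let $Z$ be a correspondence of type $(\ell,\delta)$, $\delta\leq\delta_0$, on a curve $Y$ of genus $g$. Let $p\in Y$ lie in no $Z_b$ with $b\in B$, and let $\mu\in\{1,\dots,\ell\}$. If
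\begin{equation}\label{van}
\ord_p\ \sum_{i=1}^{\delta}\frac{dw_i}{\Pi(w_i)}\ \geq\ \mu(|B|-1)-1,
\end{equation}
then every $w_i$ has a pole of order at least $\mu$ at $p$.
\end{claim}

\begin{proof}
The quadruples $(Y,Z,p,\mu)$ for which the conclusion fails are parametrized by a scheme of finite type which does not depend on $N$. Let $T$ be its dimension. The hypotheses are constructible conditions on the quadruple and on $(b_1,\dots,b_N)$. So it is enough to fix such a quadruple and to show that the hypotheses define a set of codimension greater than $T$ in $\C^N$, as soon as $N$ exceeds a bound independent of the quadruple. We may replace $\C^N$ by the space of monic polynomials $\Pi_1=\prod_{j=1}^N(w-b_j)$.

Put $q=\delta_0!$, $J=\delta_0(T+1)$ and $J'=q\ell(J+1)$, and let $N>\delta_0J'+1$. Write a local parameter at $p$ as $t^q$, so that the $w_i$ are Laurent series in $t$. Condition (\ref{van}) says that the coefficient of $t^j\,dt/t$ in the sum vanishes for $j<q\mu(|B|-1)$.

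If some value $w_i(p)$ is finite, let $\alpha$ be one such value and put $\zeta=w-\alpha$, $\epsilon=1$. The hypotheses require that no finite value $w_i(p)$ lies in $B$. If all $w_i(p)$ are infinite, put $\alpha=\infty$, $\zeta=1/w$, $\epsilon=|B|-1$. In both cases
$$\frac{dw}{\Pi(w)}=\zeta^{\epsilon}(\gamma_0+\gamma_1\zeta+\cdots)\frac{d\zeta}{\zeta}.$$
Let $\kappa$ be the least order in $t$ of the series $\zeta(w_i)$ with $w_i(p)=\alpha$. Let $I$ be the set of indices for which it is attained, and write $\zeta(w_i)=\lambda_it^\kappa+\cdots$ for $i\in I$. By (\ref{loc}), $\kappa\leq q\ell$. If $\alpha=\infty$, then $\kappa\leq q\mu-1$, since the conclusion fails. In both cases $\kappa(\epsilon+J)<q\mu(|B|-1)$. So for $1\leq j\leq J$ the coefficient of $t^{\kappa(\epsilon+j)}dt/t$ gives an equation
\begin{equation}\label{tri}
\kappa\gamma_j\sum_{i\in I}\lambda_i^{\epsilon+j}+F_j=0 .
\end{equation}

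If $\alpha=\infty$, then $F_j$ depends only on $\gamma_0,\dots,\gamma_{j-1}$. Here $\gamma_0=-1$, and $\gamma_1,\dots,\gamma_J$ form part of a coordinate system on the space of polynomials $\Pi_1$.

If $\alpha\neq\infty$, then the series $w_i$ with poles do not contribute to (\ref{tri}), because $|B|-1>J'$. Thus $F_j$ depends only on $\gamma_0,\dots,\gamma_{j-1}$ and on the first $J'$ Taylor coefficients of $1/\Pi$ at the other finite points $w_i(p)$. Since $N>\delta_0J'$, taking the first $J'$ Taylor coefficients of $\Pi_1$ at all the distinct finite points $w_i(p)$ is a surjective affine map. Passing from these coefficients to those of $1/\Pi$ is an invertible change of variables on the set where $\Pi$ does not vanish at these points.

The $\lambda_i$ are non-zero, so by Vandermonde's determinant at least one of any $\delta_0$ consecutive power sums in (\ref{tri}) is non-zero. In either case, therefore, at least $T+1$ of the equations (\ref{tri}) express the variable $\gamma_j$ through the preceding variables. They define a set of codimension at least $T+1$.
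\end{proof}

Finally, we recall the first step of Belyi's proof, with the refinement from \cite{Mo}.

\begin{claim}\label{belyi}
Let $\Sigma\subset\overline\Q$ be a finite Galois-stable set. There is a non-constant $\beta\in\Q(z)$ such that $\beta(\Sigma)$ and all critical values of $\beta$ lie in $\PP^1(\Q)\setminus\{\beta(\infty)\}$.
\end{claim}

\begin{proof}
A M\"obius transformation over $\Q$ takes $\Sigma$ into the unit disk and $\infty$ to an arbitrarily large rational number $a_0$. If the set contains irrational points, apply the monic polynomial whose roots are these points, and add its finite critical values to the image of the set. The number of irrational points decreases, so after at most $|\Sigma|$ steps all points are rational. The degrees and coefficients of these polynomials, and the absolute values of all points obtained, are bounded in terms of $|\Sigma|$ alone. So for large $a_0$ the image of $a_0$ differs from all these points and from $\infty$.
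\end{proof}

\section{Proof of Theorem \ref{main}}

Let $g$ be the genus of $X$. We construct the Belyi function $x$ in three steps. The order of the choices is essential.

{\bf The functions $z$ and $u$.} Take a point $c\in X(\overline\Q)$, put $L=K(c)$, and let $\theta$ be a primitive element of $L$ over $\Q$. Let $G_1$ and $G_2$ be disjoint reduced effective $K$-rational divisors of large degree (at least two), not containing $c$. By the Riemann--Roch theorem there is $z\in K(X)$ with divisor of poles $G_1+G_2$, such that $z(c)=\theta$ and $z$ is unramified at $c$. Put $m=\deg z$.

We choose $u\in K(X)^*$ with the following properties:
\begin{itemize}
\item[(a)] $u(c)\neq0,\infty$, $u=1$ on $G_1$, and $u=2$ on $G_2$;
\item[(b)] $z$ and $f=d\log u/dz$ generate $\C(X)$;
\item[(c)] the divisors $(z_*\dv u)^\sigma$ on $\PP^1$, for $\sigma:K\to\C$, are pairwise distinct.
\end{itemize}
The approximation theorem gives (a). At the same time it allows us to make $f$ take $m$ distinct values on one general rational fibre of $z$, and this gives (b). To obtain (c), multiply $u$ by $(z-\eta)/(z-\eta_0)$. Here $\eta$ is a primitive element of $K$ over $\Q$ which is conjugate neither to $\theta$ nor to a point of $z_*\dv u$, and $\eta_0\in\Q\setminus\{\theta,\eta\}$. This does not affect (a) and (b). Let $F(z,f)=0$ be the absolutely irreducible equation over $K$ connecting $z$ and $f$.

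{\bf The function $w$.} Let $\Sigma$ consist of all conjugates of $\theta$, of the critical values of $z$, and of the points of $z(\supp\dv u)$. All these points are finite. Take $\beta$ as in Claim \ref{belyi}. After composing it with a M\"obius transformation over $\Q$, we may assume that $\beta(\theta)=\infty$. Put $w=\beta(z)$, $\ell=\deg w$ and $b_*=\beta(\infty)\in\Q$. There is a finite set $B_0\subset\Q\setminus\{b_*\}$ such that the critical values of $w$ and the points of $w(\supp\dv u)$ lie in $B_0\cup\{\infty\}$.

Fix an integer $M\geq(4g+1)\ell$ such that
\begin{equation}\label{M}
M-m>\deg F\cdot\big(3m+2g+|\supp\dv u|\big),
\end{equation}
and put $s=M[L:\Q]$. Then fix a finite set $A\subset\Q$ with $\beta(A)\subset\Q\setminus\{b_*\}$ and
\begin{equation}\label{A}
|A|>\max\{\,s\,m!\,M^m,\ \ell(1+ms),\ s+2\,\}.
\end{equation}

{\bf The function $x$.} Apply Claim \ref{generic} with $\delta_0=\ell M$, $B_1=B_0\cup\beta(A)$ and $N>\ell!\,M^{\ell+1}$. We choose a rational point of $\mathcal U$ for which $b_*\notin B$ and
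\begin{equation}\label{log}
\sum_{b\in B}\frac{\log|b_*-b|}{\Pi'(b)}\neq0 ,
\end{equation}
where $\Pi'$ is the derivative of $\Pi$. This is possible because the sum tends to infinity in absolute value when one $b_j$ tends to $b_*$. So (\ref{log}) holds on a non-empty open subset of $\mathbb R^N$, whose rational points are Zariski dense.

Let $\nu$ be a positive integer such that all $\nu_b=\nu/\Pi'(b)$ are integers. Following \cite{Be2}, put
$$\chi(w)=\prod_{b\in B}(w-b)^{\nu_b},\qquad\text{so that}\qquad d\log\chi=\frac{\nu\,dw}{\Pi(w)} .$$
The function $\chi$ maps $B$ to $\{0,\infty\}$, takes the value $1$ at $\infty$ with ramification index $|B|-1$, and has no other critical points. Hence $x=\chi(w)\in K(X)$ is a Belyi function. The set $S=x^{-1}\{0,1,\infty\}$ contains $\supp\dv u$ and the supports of the divisors
$$D_a=z^*(a),\quad a\in A,\qquad\qquad E_b=w^*(b),\quad b\in B\cup\{\infty\}.$$
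We have $c\in S_1$ and $e_c>M$. On $G_1\cup G_2$ the function $x$ takes the rational value $x_*=\chi(b_*)$, and $x_*\neq0,1,\infty$ by (\ref{log}).

Let $\Omega$ be the vector space over $\Q$ spanned by the forms
$$d\log u,\qquad d\log\frac{z-a_1}{z-a_2}\quad(a_1,a_2\in A),\qquad d\log\frac{w-b}{w-\tilde b}\quad(b,\tilde b\in B).$$
They are regular at $c$. For $\omega\in\Omega$, let $j(\omega)\in L^M$ be the list of the first $M$ Taylor coefficients of $\omega/dz$ at $c$ with respect to $z-\theta$, and put $W=\ker j$.

The space $\Omega$ contains all forms $h(z)\,dz/\prod_{a\in A}(z-a)$ with $h\in\Q[z]$ and $\deg h\leq|A|-2$. If $h_\theta$ is the minimal polynomial of $\theta$ over $\Q$, then $\Q[z]/(h_\theta^M)\simeq L[z]/(z-\theta)^M$. So by (\ref{A}) there is $\rho\in\Q(z)$ such that $\rho(z)dz$ is one of these forms and $j(\rho\,dz)=j(d\log u)$. Thus $W$ contains the three forms
\begin{equation}\label{three}
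\omega_0=\frac{h_\theta(z)^Mdz}{\prod_{a\in A}(z-a)},\qquad z\omega_0,\qquad d\log u-\rho(z)dz .
\end{equation}

\begin{df}
A copy of $(X,x)$ consists of a complex curve $X'$ of genus $g$, a non-constant function $x'$ on $X'$, and a bijection $p\mapsto p'$ from $S$ to $x'^{-1}\{0,1,\infty\}$ such that $x'(p')=x(p)$ and $e_{p'}=e_p$.
\end{df}

By the Hurwitz formula, $x'$ is a Belyi function of the same degree as $x$. Hence there are only finitely many copies up to isomorphism.

The bijection takes a divisor $D$ supported on $S$ to a divisor $D'$ on $X'$. For $\omega\in\Omega$, let $\omega'$ be the unique form on $X'$ which has at most simple poles, has residue $\res_p\omega$ at $p'$ for every $p\in S$, is regular elsewhere, and has purely imaginary periods. The map $\omega\mapsto\omega'$ is $\Q$-linear. If $\omega=d\log h$ and $(\dv h)'$ is the divisor of a function $h'$, then $\omega'=d\log h'$. We call a copy {\it faithful} if $\ord_{c'}\omega'\geq M$ for all $\omega\in W$.

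\begin{prop}\label{force}
For every faithful copy there are an embedding $\sigma:K\to\C$ and an isomorphism $\psi:X'\to X^\sigma$ such that $\psi^*x^\sigma=x'$ and $\psi^*\omega^\sigma=\omega'$ for all $\omega\in\Omega$.
\end{prop}

\begin{proof}
Let $h\in\mathcal L(Mc')$. By the residue theorem,
$$\lambda_h(\omega):=\sum_{p\in S\setminus\{c\}}h(p')\res_p\omega=-\res_{c'}(h\omega').$$
So the $\Q$-linear map $\lambda_h:\Omega\to\C$ vanishes on $W$ and factors through $j$. The embeddings $L\to\C$ span the complex vector space $\operatorname{Hom}_\Q(L,\C)$. Hence $\lambda_h(\omega)$ is a fixed complex linear combination of the conjugates of the coordinates of $j(\omega)$.

The first $M$ Taylor coefficients of $1/(z-a)$ at $c$ are $\pm(\theta-a)^{-i}$, $1\leq i\leq M$. Since $w(c)=\infty$, those of $d\log(1-b/w)/dz$ are polynomials in $b$ over $L$ of degree at most $M$. The elements of $A$ and $B$ are rational, so applying $\lambda_h$ to the generators of $\Omega$ we obtain:
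\begin{itemize}
\item[$(*)$] the function $b\mapsto\Tr_{E'_b}h$ on $B$ is the restriction of a polynomial of degree at most $M$;
\item[$(**)$] the function $a\mapsto\Tr_{D'_a}h$ on $A$ is the restriction of a rational function whose poles lie at the conjugates of $\theta$ and have order at most $M$.
\end{itemize}

We first recover $w$. By $(*)$ and Claim \ref{interp}, there is a correspondence $Z\subset\PP^1\times X'$ of type $(\ell,\delta)$, $\delta\leq\ell M$, with $Z_b=E'_b$ for $b\in B$. The norm $\prod_i\chi(w_i)$ is a rational function on $X'$ with divisor $\sum\nu_bE'_b=\dv x'$. Therefore
$$d\log x'=\nu\sum_{i=1}^\delta\frac{dw_i}{\Pi(w_i)} .$$
Write $E_\infty=\sum\mu_pp$. For $p\in\supp E_\infty$, the point $p'$ lies in no $Z_b$ with $b\in B$. Moreover $x'(p')=1$ and $e_{p'}=\mu_p(|B|-1)$, so (\ref{van}) holds at $p'$ with $\mu=\mu_p$. By Claim \ref{generic} and (\ref{loc}), we have $\mult_{p'}Z_\infty\geq\delta\mu_p$. Summing over $p$, we obtain $\ell\geq\delta\ell$, that is, $\delta=1$. So $Z$ is the graph of a function $w'$ of degree $\ell$, with $w'^*(b)=E'_b$ for $b\in B$ and $w'(c')=\infty$. The functions $x'$ and $\chi(w')$ have the same divisor and the same value $1$ at $c'$. Hence $x'=\chi(w')$.

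Next we recover $z$. By $(**)$, (\ref{A}) and Claim \ref{interp}, there is a correspondence $\widetilde Z$ of type $(m,\tilde\delta)$, $\tilde\delta\leq ms$, with $\widetilde Z_a=D'_a$ for $a\in A$. On the normalization of a component of $\widetilde Z$, consider the pullbacks of $\beta$ from $\PP^1$ and of $w'$ from $X'$. Their degrees are at most $\ell$ and $\ell ms$ respectively. They agree at all points over $A$, because $\supp D'_a\subset\supp E'_{\beta(a)}$. So they coincide, by (\ref{A}). Summing their degrees over the components, counted with multiplicities, we get $\tilde\delta\ell=m\deg\beta=\ell$. Thus $\widetilde Z$ is the graph of a function $z'$ of degree $m$ such that
$$z'^*(a)=D'_a\quad(a\in A),\qquad w'=\beta(z').$$
By the last assertion of Claim \ref{interp}, $z'(c')=\sigma(\theta)$ for some embedding $\sigma:L\to\C$.

Finally we recover the curve. Put $f'=(d\log u)'/dz'$. The number of zeros of $dz'$ is at most $2g-2+2m$, so $\deg f'\leq 2g+2m+|\supp\dv u|$. The copy is faithful, and $(\rho(z)dz)'=\rho(z')dz'$. Using the third form in (\ref{three}), we get
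$$\ord_{c'}\big(f'-\rho(z')\big)\geq M-m .$$
On $X$ we have $\ord_c(f-\rho(z))\geq M$, and $z-\theta$ is a local parameter at $c$. Hence $F(z,\rho(z))\in K(z)$ vanishes to order at least $M$ at $\theta$. Since $\rho$ has rational coefficients, $F^\sigma(z,\rho(z))$ vanishes to order at least $M$ at $\sigma(\theta)$. It follows that $\ord_{c'}F^\sigma(z',f')\geq M-m$. By (\ref{M}), this order exceeds the number of poles of $F^\sigma(z',f')$. Therefore $F^\sigma(z',f')=0$.

By (b), we obtain a morphism $\psi:X'\to X^\sigma$ with $\psi^*z^\sigma=z'$ and $\psi^*f^\sigma=f'$. It is an isomorphism because $\deg z'=\deg z$. As $\beta$ and $\chi$ have rational coefficients, $\psi^*w^\sigma=w'$ and $\psi^*x^\sigma=x'$. Hence $\psi^*\omega^\sigma=\omega'$ for all generators $\omega$ of $\Omega$.
\end{proof}

{\bf The function $y$.} Consider the following finitely many subspaces of $W$:
\begin{itemize}
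\item[(I)] $\{\omega\mid\ord_{c'}\omega'\geq M\}$, for each copy which is not faithful;
\item[(II)] $\{\omega\mid\omega/dx\in\mathbb F\}$, for each field $\mathbb F$ with $\C(x)\subset\mathbb F\subsetneq\C(X)$;
\item[(III)] $\{\omega\mid\psi^*\omega^\tau=\omega^\sigma\}$, for each pair of distinct embeddings $\sigma,\tau:K\to\C$ and each isomorphism $\psi:X^\sigma\to X^\tau$ with $\psi^*x^\tau=x^\sigma$.
\end{itemize}
All of them are proper. For (I) this holds by definition. If a subspace (II) contained the forms (\ref{three}), then $\mathbb F$ would contain $z$ and $f$, contrary to (b). If a subspace (III) contained them, then we would have $\psi^*z^\tau=z^\sigma$ and $\psi^*\dv u^\tau=\dv u^\sigma$, contrary to (c).

Choose $\omega\in W$ outside all these subspaces. After multiplying $\omega$ by a positive integer, we can write
$$\omega=d\log y_0,\qquad y_0=u^k\varphi(z),$$
where $k\in\mathbb Z$ and $\varphi\in\Q(z)$. The divisor of $y_0$ is supported on $S\setminus\{c\}$. Since $\omega$ avoids the subspaces (II), the functions $x$ and $y_0$ generate $\C(X)$; in particular, $k\neq0$. Put
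$$y=x^{N_0}(x-1)^{N_1}y_0\in K(X).$$
For all large integers $N_0$ and $N_1$ the pair $(x,y)$ is admissible. By (a), its curve $\Gamma$ has two distinct singular points $R_1$ and $R_2$ on the line $x=x_*$, namely the images of $G_1$ and $G_2$.

We claim that $R_1$ and $R_2$ are good and (\ref{asym}) holds, provided that $(N_0,N_1)$ lies outside finitely many lines in $\mathbb R^2$. Condition (\ref{asym}) excludes one line. The function $x$ is unramified on $G_1\cup G_2$, and the vanishing of
$$\frac{d\log y}{dx}=\frac{N_0}{x}+\frac{N_1}{x-1}+\frac{\omega}{dx}$$
at a point of this set also defines a line. Outside these lines, the horizontals through $R_1$ and $R_2$ are not tangent to $\Gamma$ at these points.

It remains to keep the other singular points off these horizontals. Changing $(N_0,N_1)$ transforms $\Gamma$ by an automorphism of $(\C\setminus\{0,1\})\times\C^*$. So the singular points of $\Gamma$ have the form $(\xi,\ \xi^{N_0}(\xi-1)^{N_1}\gamma)$, where $(\xi,\gamma)$ runs over a fixed finite set. Distinct points with $\xi=x_*$ lie on distinct horizontals. If $\xi\neq x_*$, then $(|\xi|,|\xi-1|)\neq(|x_*|,|x_*-1|)$, because $x_*$ is real. So the equality of the values of $\log|y|$ at this point and at $R_i$ is a non-trivial linear equation in $N_0,N_1$. The claim follows.

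Fix such a pair $(N_0,N_1)$, and let $\mathcal R$ be the set of {\it all} good points of $\Gamma$. It has $r\geq2$ elements and is stable under $\operatorname{Gal}(\overline\Q/K)$. Thus
$$C=C(x,y,\mathcal R)$$
is a plane model of $X$ over $K$, and $C^\sigma=C(x^\sigma,y^\sigma,\mathcal R^\sigma)$. All the curves $C^\sigma$ belong to $V(C)$.

If $C^\sigma$ and $C^\tau$ are projectively equivalent, then Claim \ref{equiv} gives an isomorphism $\psi$ with $\psi^*x^\tau=x^\sigma$ and $\psi^*\omega^\tau=\omega^\sigma$. Since $\omega$ avoids the subspaces (III), we have $\sigma=\tau$. So the orbits of the curves $C^\sigma$ are distinct.

Now let $C'$ be an irreducible plane curve of the same degree and geometric genus as $C$, having three points of the same types as $O,P,Q$. Every member of $V(C)$ is such a curve. By Proposition \ref{record}, we may assume that $C'=C(x',y',\mathcal R')$ with $|\mathcal R'|=r$, and the normalization $X'$ of $C'$ is a copy of $(X,x)$. The function $y'_0=y'x'^{-N_0}(x'-1)^{-N_1}$ has divisor $(\dv y_0)'$, so $\omega'=d\log y'_0$.

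Put $e=e_c$ and choose a local parameter $t$ at $c$ with $x-1=t^e$. Then
$$y=t^{N_1e}(1+t^e)^{N_0}y_0(t),\qquad y_0(0)\neq0 .$$
Since $M<e$, the inequality $\ord_c\omega\geq M$ holds if and only if the first characteristic exponent of the branch $(x-1,y)$ at $c$ exceeds $N_1e+M$. The same equivalence holds at $c'$. By Propositions \ref{record}$(ii)$ and \ref{Zar}, the two exponents are equal. Hence $\ord_{c'}\omega'\geq M$. Since $\omega$ avoids the subspaces (I), the copy is faithful.

By Proposition \ref{force}, we can identify $X'$ with some $X^\sigma$ so that $x'=x^\sigma$ and $d\log y'=d\log y^\sigma$. After rescaling $y'$ we have $y'=y^\sigma$. The curve $\Gamma^\sigma$ has exactly $r$ good points, so $\mathcal R'=\mathcal R^\sigma$. Hence $C'$ is projectively equivalent to $C^\sigma$, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The family $V(C)$ is stable under the automorphisms of $\C$. If $C$ is rigid, then its orbit is a locally closed subvariety of the space of plane curves having finitely many conjugates. So the orbit is defined over $\overline\Q$ and has a $\overline\Q$-point. Together with Theorem \ref{main}, this proves $(i)$. To prove $(ii)$, regard $X$ as a curve over a number field of degree $k$. Assertion $(iii)$ follows directly from Theorem \ref{main}.
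\end{proof}

\section{Proof of Theorem \ref{main2}}

An irreducible rigid family has one dense orbit, and its other orbits have dimension less than $8=\dim\PGL(3,\C)$. So it is enough to prove the following statement. The curves with infinite stabilizer which appear in its proof are those studied in \cite{AF}.

\begin{prop}
A rigid family of reduced plane curves contains at most one orbit of dimension less than $8$. If it contains one, then all components of its curves are rational.
\end{prop}

\begin{proof}
Let $C$ be a rigid curve with stabilizer of positive dimension. The stabilizer contains a subgroup isomorphic to $\mathbb G_m$ or $\mathbb G_a$, and this subgroup preserves each component of $C$. Bringing it to normal form in coordinates $(T_0:T_1:T_2)$, we find three cases. In each of them all components are rational.

{\bf Case 1.} The curve $C$ consists of lines, all but at most one of which pass through a point. There are at most three lines through this point, since otherwise a cross-ratio could be varied within $V(C)$. Such an arrangement is determined up to projective equivalence by its incidences.

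{\bf Case 2.} The curve $C$ consists of at least two conics $T_0T_2-T_1^2=\alpha_iT_0^2$ and possibly the line $T_0=0$. If there were three or more conics, then the finite set of ratios $(\alpha_i-\alpha_j)/(\alpha_i-\alpha_l)$ would be a projective invariant which varies within $V(C)$. So there are exactly two conics. Then $C$ is determined up to projective equivalence by its number of components.

{\bf Case 3.} The curve $C$ consists of some coordinate lines and at least one curve
$$T_1^{a+b}=\alpha_iT_0^aT_2^b,\qquad\alpha_i\neq0,$$
where $a$ and $b$ are coprime positive integers. Two such curves determine the coordinate triangle, through their two common points and their common tangents there. So if there were two or more of them, then the finite set of ratios $\alpha_i/\alpha_j$ would be a projective invariant which varies within $V(C)$. Hence there is one non-linear component $C_0$, and we may take $\alpha_1=1$.

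The degree of $C_0$ and the largest multiplicity of a branch of $C$ determine the pair $\{a,b\}$. The line $T_1=0$ meets $C_0$ at two points. The line $T_0=0$ meets it only at a point of multiplicity $a$, and the line $T_2=0$ only at a point of multiplicity $b$. So the singularity types and the incidences determine which lines are present. The only ambiguity is the interchange of $T_0$ and $T_2$ when $a=b=1$, and this is a projective transformation.

The three cases are distinguished by the number of non-linear components. In each of them, $V(C)$ determines $C$ up to projective equivalence among the curves with infinite stabilizer.
\end{proof}

\end{document}
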